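\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}
\newcommand{\T}{\mathcal T}
\newcommand{\R}{\mathcal R}
\newcommand{\Pv}{\mathcal P}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\begin{document}
\begin{center}
\LARGE\bf Vortical acoustic black holes: Hawking radiation for arbitrary shear and broken Lorentz symmetry
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Hawking spectrum of an acoustic black hole is derived with the vortex source of the sound equation retained. The background is a transonic flow in a slender duct, with an arbitrary stable shear profile, in the long-wave limit. Non-uniform vorticity is shown to break acoustic Lorentz symmetry in a way that no contortion vector can reproduce. For every initial state that is regular at the horizon and has no incoming quanta, the late-time spectrum is a greybody Planck law plus an emission due to vortical modes of negative energy. For smooth profiles this second term is absent if and only if the mass flux per unit Bernoulli constant is non-increasing. It is present for boundary-layer profiles, and for weak shear it is governed by the skewness of the velocity distribution. The temperature is found in closed form and is raised by any shear when the polytropic index is at most two. Vorticity therefore contributes both to the temperature and to the form of the spectrum.
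\end{abstract}

\section{Introduction}
Since Unruh's discovery that a sonic horizon should radiate \cite{unruh,visser}, acoustic black holes have mostly been built from irrotational flows. Garcia de Andrade \cite{andrade} studied an irrotational inhomogeneous flow within vortex sound theory. He interpreted the density gradient as a Cartan contortion, argued that it violates acoustic Lorentz symmetry, and found that it drops out of the Hawking temperature. He left open whether the radiation is affected in flows with vorticity.

In such flows sound obeys a coupled system rather than one wave equation \cite{bergliaffa}, and consequences for wave propagation have been examined in \cite{patrick}. The closest work to ours is that of Biondi, Robertson and Rousseaux on shallow water. For a layer of constant vorticity under an irrotational layer they found a third, vortical mode and studied scattering into it \cite{biondi1}. For constant shear they showed that an effective metric survives, and obtained a Planck spectrum whose temperature is enhanced by at most a factor $2/\sqrt3$ \cite{biondi2}. A general profile has infinitely many vortical modes and no effective metric, and to our knowledge its spectrum has not been derived.

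Here we derive it for long waves in a duct. The late-time occupation of the outgoing sound is
\begin{equation}
N(\omega)=\frac{\T(\omega)}{e^{2\pi\omega/\kappa}-1}+\Pv_-(\omega),
\qquad \T+\R+\Pv_+-\Pv_-=1 .
\label{main}
\end{equation}
The coefficients $\T$ and $\R$ describe transmission and reflection, and $\Pv_\pm\geq0$ describe conversion from vortical modes of positive and negative energy. We also find $\kappa$ and decide when $\Pv_-$ vanishes.

Several ingredients are known. The long-wave equations and their kinetic form are due to Benney, Zakharov and Gibbons \cite{benney}, and the choking condition to Burns and to Bernstein, Heiser and Hevenor \cite{burns}. Stability criteria for these equations are given in \cite{chesnokov}, and the energy signature of continuum modes in \cite{morrison}. Our treatment of the quantum state follows Fredenhagen and Haag \cite{fh}. The last term of $N$ is a relative of the Starobinsky--Unruh emission of rotating black holes \cite{su}.

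Section 2 sets up the sheared black hole and computes its surface gravity. Section 3 describes the modes and the loss of Lorentz symmetry. Section 4 proves (\ref{main}), section 5 determines when the vortical emission occurs, and section 6 states the conclusions and their limits.

\section{Sheared acoustic black holes and vortex sound}
In a homentropic flow with vorticity $\vec\Omega$, the total enthalpy $B$ obeys the vortex sound equation \cite{howe}
\begin{equation}
\Big[\frac{D}{Dt}\Big(\frac1{c^2}\frac{D}{Dt}\Big)-\frac1\rho\nabla\cdot(\rho\nabla)\Big]B=\frac1\rho\nabla\cdot(\rho\,\vec\Omega\wedge\vec v).
\label{howe}
\end{equation}
On a steady irrotational flow $\vec U$ the source vanishes. Since $\nabla\cdot(\rho\vec U)=0$, the equation for the perturbation potential $\Psi_1$ can be written
\[
\partial_t\Big(\frac{\rho}{c^2}\frac{D\Psi_1}{Dt}\Big)+\nabla\cdot\Big(\frac{\rho\vec U}{c^2}\frac{D\Psi_1}{Dt}-\rho\nabla\Psi_1\Big)=0 .
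\]
This is exactly the wave equation of Unruh's metric \cite{visser,bergliaffa}. The term $\nabla\ln\rho$, read as contortion in \cite{andrade}, is thus already part of the Riemannian operator. A real departure from metric acoustics requires the right side of (\ref{howe}).

Let us therefore allow vorticity. Consider a duct whose cross-section has any shape and area $A(x)$, with an external potential $\Phi(x)$. When all axial scales are long compared with the width, the transverse kinetic energy drops out of the Lagrangian. The specific enthalpy $h$ is then uniform over each section, and every fluid element obeys $\ddot x=-\partial_x(h+\Phi)$. If $f\,du$ is the mass per unit length with axial velocity in $du$, Euler's equations become \cite{benney}
\begin{equation}
f_t+uf_x-(h+\Phi)_xf_u=0,\qquad \int f\,du=\rho(h)A .
\label{vlasov}
\end{equation}
This is our model. We write $dc^2/dh=\gamma-1$, so that shallow water is the case $\gamma=2$.

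The steady flows we consider have $f=F(B)$, with $B=u^2/2+h+\Phi$ and $u>0$. Here $dQ=F\,dB$ is the mass flux carried by streamlines with Bernoulli constant in $dB$. For a monotone profile in a plane duct, $F$ is proportional to $\rho/|\Omega|$. We take $F$ to be of bounded variation, bounded away from zero on $[B_1,B_2]$, and zero elsewhere. Introduce the signed measure $\nu=-dF$, which has the atoms $-F(B_1)$ and $+F(B_2)$ at the ends, and the indefinite product
\begin{equation}
\ip{\xi_1}{\xi_2}=\int\bar\xi_1\xi_2\,d\nu=\int\partial_B(\bar\xi_1\xi_2)\,dQ
\label{prod}
\end{equation}
on $\K=L^2(|\nu|)$. The second expression applies to smooth functions. On a steady flow $\partial_Bu=1/u$, so
\begin{equation}
\ip{1}{G(u)}=\rho A\,\overline{G'(u)},
\label{avg}
\end{equation}
where a long bar is the average over the section.

External forces only displace the level curves $u(t,x,B)$ of $f$. For such motions (\ref{vlasov}) reads
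\begin{equation}
u_t+(u^2/2+h+\Phi)_x=0,\qquad \rho A=\ip1u .
\label{contour}
\end{equation}
Linearising with $w=\delta u$ gives $\delta h=\lambda\ip1w$, where $\lambda=c^2/\rho A$, and
\begin{equation}
w_t+(Cw)_x=0,\qquad C(x)\xi=u\xi+\lambda\ip1\xi .
\label{lin}
\end{equation}
The operator $C$ is symmetric for (\ref{prod}), and the energy is $\frac12\int\ip w{Cw}dx$. The perturbation of the total enthalpy, $\psi=Cw$, obeys
\begin{equation}
\psi_t+C\psi_x=0 .
\label{psi}
\end{equation}
This is the linear long-wave counterpart of (\ref{howe}), source included.

One may add an irrotational core, that is, a finite flux $Q_0$ at $B=B_2$. It contributes $Q_0\partial_B(\bar\xi_1\xi_2)(B_2)$ to (\ref{prod}), and $\xi(B_2)$, $\partial_B\xi(B_2)$ become independent components of $\xi\in\K$. The core has mass $Q_0\partial_Bu$ per unit length, and the $B$-derivative of (\ref{contour}) is its continuity equation. A core is allowed below unless we exclude it. An irrotational flow is a pure core, constant shear \cite{biondi2} is constant $F$, and a boundary layer of the type in \cite{biondi1} is constant $F$ with a core.

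From now on $u(x,B)$ denotes the background. It is assumed smooth, bounded below by a positive constant, and uniform for $x\leq-L$, as are $A$ and $h$. Define
\begin{equation}
\Delta(x,z)=1+\lambda\Big\langle1,\frac1{u-z}\Big\rangle=1-c^2\,\overline{(u-z)^{-2}},\qquad D(x)=\Delta(x,0).
\label{Delta}
\end{equation}
Let $[u_1,u_2]$ be the range of $u$ at a given $x$. As $z$ increases from $-\infty$ to $u_1$, $\Delta$ decreases from $1$ to $-\infty$. It therefore has one simple zero $\sigma_-<u_1$, and likewise one simple zero $\sigma_+>u_2$. These are the speeds of the two sound waves.

The flow is a black hole if $D<0$ for $x<0$ and $D>0$ for $x>0$, with $D'(0)>0$. Then $\sigma_-$ changes sign at $x=0$, where the Mach number $M=u/c$ satisfies the choking condition $\overline{M^{-2}}=1$ \cite{burns}. Differentiating $\Delta(x,\sigma_-)=0$ gives the surface gravity
\begin{equation}
\kappa=\sigma_-'(0)=\frac{c\,D'}{2\,\overline{M^{-3}}}\bigg|_{x=0}.
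\label{kappa}
\end{equation}
Such flows exist for every $F$: let $h$ decrease through its critical value, and define $A$ by (\ref{contour}).

As an example, take a throat with $A'=\Phi'=0$. Differentiating $\rho A=\int dQ/u$ gives $Dh'/c^2=\overline{u^{-2}}\,\Phi'-A'/A$. At the throat this relation and (\ref{Delta}) yield
\[
D'h'=\Phi''-c^2A''/A,\qquad c^2D'=-\big(3\,\overline{M^{-4}}+\gamma-2\big)h' .
\]
Substituting in (\ref{kappa}), we obtain
\begin{equation}
\kappa^2=\Big(c^2\frac{A''}{A}-\Phi''\Big)\frac{3\,\overline{M^{-4}}+\gamma-2}{4\,\big(\overline{M^{-3}}\big)^2}.
\label{throat}
\end{equation}
Without shear the last fraction is $(\gamma+1)/4$, the known Laval nozzle value \cite{blv}. For $\gamma=2$, constant $A$ and a linear profile it is $1-u_1u_2/(u_1+u_2)^2$, in agreement with \cite{biondi2}.

Since $\overline{M^{-2}}=1$, the Jensen and Schwarz inequalities give $1\leq(\overline{M^{-3}})^2\leq\overline{M^{-4}}$, strictly when there is shear. Hence \emph{for $1\leq\gamma\leq2$, every shear profile raises $\kappa$ at fixed throat curvature and sound speed}. Unlike for constant shear, the gain is unbounded. For $\gamma=2$ and $f\propto u^2$ on $[\epsilon u_2,u_2]$ at the throat, $\kappa^2$ is multiplied by $(1-\epsilon)^2/(\epsilon\ln^2\epsilon)$.

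\section{Acoustic Lorentz violation by vortical modes}
In this section all quantities refer to the uniform upstream flow. Plane waves $e^{ik(x-zt)}$ have $z$ in the spectrum of $C$, whose resolvent is
\begin{equation}
(C-z)^{-1}\xi=\frac{\xi}{u-z}-\frac{\lambda}{\Delta(z)}\,\frac1{u-z}\Big\langle1,\frac{\xi}{u-z}\Big\rangle .
\label{res}
\end{equation}
The sound waves have eigenvectors $e_\pm$, which we take to be positive multiples of $1/(u-\sigma_\pm)$. By (\ref{avg}) they can be normalised so that $\ip{e_\pm}{e_\pm}=\pm1$.

We call the upstream flow \emph{stable} if the group $e^{isC}$, $s\in\mathbb R$, is uniformly bounded. Averaging over $s$ then gives an equivalent scalar product, invariant under complex conjugation, for which $C$ is self-adjoint \cite{nagy}. In this product the Gram operator of (\ref{prod}) is invertible and commutes with $C$. Its positive and negative spectral subspaces give a real, $C$-invariant splitting, orthogonal for (\ref{prod}):
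\begin{equation}
\K=\K_+\oplus\K_-,\qquad \K_\pm=\mathbb Ce_\pm\oplus\V_\pm .
\label{split}
\end{equation}
Fix such a splitting. Let $\Pi_\pm$ be the projections on $\K_\pm$, and put $\|\xi\|^2=\ip\xi{(\Pi_+-\Pi_-)\xi}$. The operator $C$ is self-adjoint for this norm. By (\ref{res}), its spectrum on $\V_\pm$ lies in $[u_1,u_2]$. Thus $\V_+$ and $\V_-$ consist of vortical modes swept downstream, with positive and negative energy respectively.

Every monotone $F$ is stable. We use the fact that, in a space with exactly one negative square, the orthogonal complement of a negative vector is a Hilbert space \cite{bognar}.
\begin{itemize}
\item If $F$ is non-increasing and there is no core, the only negative part of $\nu$ is the atom at $B_1$. Then $\|\xi\|^2=\ip\xi\xi+2|\ip{e_-}\xi|^2$ and $\V_-=0$.
\item If $F$ is non-decreasing, with or without a core, (\ref{prod}) has exactly one positive square. Then $\|\xi\|^2=-\ip\xi\xi+2|\ip{e_+}\xi|^2$ and $\V_+=0$.
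\end{itemize}
In a plane duct the second class consists of the concave profiles, in which the vorticity weakens towards the faster fluid, as it does in a boundary layer.

Now apply a small potential $\delta\Phi\propto e^{ik(x-zt)}$. Equation (\ref{contour}) gives $\delta h+\delta\Phi=\delta\Phi/\Delta(z)$. If sound were described by a Riemann--Cartan wave equation $\Box\Psi_1=-K^\mu\partial_\mu\Psi_1$, its dispersion relation would be quadratic, whatever the metric and the contortion. The response $1/\Delta$ could then have only two poles. Since $\Delta\to1$ at infinity, $\Delta$ would be rational of degree two. By (\ref{Delta}), this happens only for a pure core or for constant $F$ without a core.

We conclude that \emph{for every other profile acoustic Lorentz symmetry is broken, and no scalar wave equation with torsion describes the sound}.

\section{Hawking radiation in vortical acoustic black holes}
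Let us first quantise. Fluid elements have canonical positions and momenta, so two observables $\int fo_j\,dx\,du$ have Poisson bracket $\int f(\partial_xo_1\partial_uo_2-\partial_uo_1\partial_xo_2)\,dx\,du$. Their linear parts are
\[
q(\varphi_j)=\int\ip{\varphi_j}{w}dx,\qquad \varphi_j(x,B)=o_j(x,u(x,B)).
\]
On the background, in the coordinates $(x,B)$, the bracket equals
\[
\int\big[\partial_B(\varphi_2\partial_x\varphi_1)-\partial_x(\varphi_2\partial_B\varphi_1)\big]\,dQ\,dx=\int\ip{\partial_x\varphi_1}{\varphi_2}dx .
\]
For complex test functions, and with $\hbar=1$, we thus have $q(\varphi)^\dagger=q(\bar\varphi)$ and
\begin{equation}
[q(\varphi_1),q(\varphi_2)^\dagger]=(\varphi_1,\varphi_2):=-i\int\ip{\varphi_1}{\partial_x\varphi_2}dx .
\label{ccr}
\end{equation}
If $\varphi$ solves (\ref{psi}), then $q(\varphi)$ is a constant of the motion.

Write $W(\varphi)$ for the expectation value of $q(\varphi)^\dagger q(\varphi)$ at $t=0$, and put $\hat\varphi(k)=\int\varphi e^{-ikx}dx$. The vacuum of the uniform flow is annihilated by all modes of positive norm, so its two-point function is
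\begin{equation}
W_\infty(\varphi)=\int_0^\infty\frac{dk}{2\pi}\,k\,\Big(\|\Pi_-\hat\varphi(k)\|^2+\|\Pi_+\hat\varphi(-k)\|^2\Big).
\label{vac}
\end{equation}
Let $e$ be the positive multiple of $1/u(0,B)$ with $\ip ee=-1$. It is the polarisation of the sound wave that stands at the horizon. We assume that the upstream flow is stable and that the initial state has three properties:
\begin{enumerate}
\item[(i)] $W(\varphi)\leq\mathrm{const}\,\|\varphi\|^2_{H^{1/2}}$, the norm being that of $H^{1/2}(\mathbb R;\K)$.
\item[(ii)] $W(\varphi)=W_\infty(\varphi)$ if $\varphi$ is supported in $x<-L$.
\item[(iii)] $W\big(p(x/\epsilon)\,e\big)\to\int_0^\infty k|\hat p|^2dk/2\pi$ as $\epsilon\to0$, for all $p\in C_c^\infty(\mathbb R)$.
\end{enumerate}
Condition (ii) says that no quanta come in. Condition (iii) is the usual short-distance regularity at the horizon \cite{fh}.

Such states exist. Take real smooth cutoffs with $\zeta_1^2+\zeta_2^2=1$, where $\zeta_1=1$ for $x\leq-L$ and $\zeta_2=1$ for $x\geq-L/2$. Put $q(\varphi)=q_1(\zeta_1\varphi)+q_2(\zeta_2\varphi)$. Here $q_1$ is a field in the state (\ref{vac}), and $q_2$ is an independent field in the analogous state for any real splitting with $e\in\K_-$. The relation (\ref{ccr}) is preserved because $\zeta_1\zeta_1'+\zeta_2\zeta_2'=0$.

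\medskip\noindent\emph{The outgoing mode.}
A mode $e^{-i\omega t}\psi_\omega(x)$ of (\ref{psi}) satisfies $\psi_\omega'=i\omega C^{-1}\psi_\omega$. By (\ref{res}) and (\ref{kappa}),
\[
C^{-1}=\frac{P}{\kappa x}+S(x),\qquad P\xi=-e\ip e\xi ,
\]
where $P$ is a projection and $S$ is smooth for $x\leq0$. Put $\psi_\omega=|x|^{i\omega/\kappa}y$ for $x<0$. Then
\begin{equation}
y'+\frac{i\omega}{\kappa x}(1-P)y=i\omega Sy .
\label{ode}
\end{equation}
The solution with $y(0)=e$ is found from
\begin{equation}
y(x)=e+i\omega x\int_0^1\big[P+s^{i\omega/\kappa}(1-P)\big]S(sx)\,y(sx)\,ds .
\label{volterra}
\end{equation}
For $|\mathrm{Im}\,\omega|<\kappa/2$ we have $|s^{i\omega/\kappa}|\leq s^{-1/2}$. The $n$th term of the iteration series is therefore bounded by a constant times $(\mathrm{const}\,|\omega x|)^n/\prod_{j=1}^n(j-\frac12)$. So $y$ exists and is analytic in this strip. Moreover $y-e=O(x)$, and (\ref{ode}) gives $y'=O(1)$. By Cauchy's formula the same bounds hold for all $\omega$-derivatives, locally uniformly in $\omega$.

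Expand the upstream value according to (\ref{split}):
\begin{equation}
\psi_\omega(-L)=a\,e_-+r\,e_++v_++v_-,\qquad v_\pm\in\V_\pm .
\label{expand}
\end{equation}
All coefficients are analytic in $\omega$. At $\omega=0$ we have $\psi_0=e$, so $a(0)=-\ip{e_-}{e}$. This is positive by (\ref{prod}), because $e_-$ and $e$ are positive decreasing functions of $B$. The zeros of $a$ are therefore isolated. Away from them define
\begin{equation}
\T=\frac1{|a|^2},\qquad \R=\frac{|r|^2}{|a|^2},\qquad \Pv_\pm=\frac{\|v_\pm\|^2}{|a|^2}.
\label{coeff}
\end{equation}
For real $\omega$ the symmetry of $C$ makes $\ip{\psi_\omega}{\psi_\omega}$ independent of $x$, so it equals its horizon value $-1$. Evaluating it at $x=-L$ gives the sum rule in (\ref{main}).

\medskip\noindent\emph{Wave packets.}
Let $\chi\in C_c^\infty(0,\infty)$ satisfy $\int|\chi|^2d\omega=1$, with support avoiding the zeros of $a$. With $d\Sigma=\chi\,d\omega/(a\sqrt{2\pi\omega})$ and $\theta$ the step function, set
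\[
\Psi(t,x)=\theta(-x)\int e^{-i\omega t}\psi_\omega(x)\,d\Sigma,\qquad G(t)=\int e^{-i\omega t}\,d\Sigma .
\]
The packet $\Psi$ tends to zero as $x\to0^-$, so it is a weak solution of (\ref{psi}) on the whole line. For $x\leq-L$ it equals $\Psi_{\rm out}+\Psi_{\rm in}$, where
\begin{align*}
\Psi_{\rm out}&=\int e^{-i\omega t+i\omega(x+L)/\sigma_-}\,a\,e_-\,d\Sigma,\\
\Psi_{\rm in}&=\int e^{-i\omega t+i\omega(x+L)C^{-1}}(re_++v_++v_-)\,d\Sigma .
\end{align*}
These two packets are defined for all $x$, using the upstream $C$. Plancherel's formula gives $(\Psi_{\rm out},\Psi_{\rm out})=1$.

Now integrate by parts in $\omega$, using the spectral theorem for $C$. The packet $\Psi_{\rm in}$ and its $x$-derivative are bounded, for every $n$, by a constant times
\[
\sup_{u_1\leq\sigma\leq\sigma_+}\big(1+|t-(x+L)/\sigma|\big)^{-n}.
\]
The same holds for $\Psi_{\rm out}$ with $\sigma=\sigma_-<0$. Hence, up to errors that vanish in $H^1$, $\Psi_{\rm in}$ lies far upstream as $t\to-\infty$ and far downstream as $t\to+\infty$. The reverse is true of $\Psi_{\rm out}$.

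Next let $\zeta$ be a smooth cutoff, equal to $1$ for $x\geq-L$ and to $0$ for $x\leq-L-1$, and put
\[
\Psi_H=\zeta(x)\,\theta(-x)\,G\big(t-\kappa^{-1}\ln|x|\big)\,e .
\]
The difference $\zeta\Psi-\Psi_H$ vanishes at $x=0$. Our bounds on $y$, with one integration by parts, show that it and its $x$-derivative are $O\big((1+|t-\kappa^{-1}\ln|x||)^{-1}\big)$. By dominated convergence it tends to zero in $H^1$ as $|t|\to\infty$.

To control $\Psi_H$ itself, consider $p(x)=\theta(-x)H(\ln|x|)$ with $H\in C_c^\infty(\mathbb R)$. For $k>0$, the Mellin transform of $e^{\pm ik|x|}$ gives
\[
k\,\hat p(\pm k)=\pm i\int\frac{d\alpha}{2\pi}\,\hat H(\alpha)\,\Gamma(1+i\alpha)\,e^{\mp\pi\alpha/2}\,k^{-i\alpha}.
\]
Apply Plancherel's formula in $\ln k$, and use $|\Gamma(1+i\alpha)|^2=\pi\alpha/\sinh\pi\alpha$. The result is
\begin{equation}
\int_0^\infty\frac{dk}{2\pi}\,k\,|\hat p(\pm k)|^2=\int\frac{d\alpha}{2\pi}\,\frac{\pm\alpha}{e^{\pm2\pi\alpha}-1}\,|\hat H(\alpha)|^2 .
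\label{mellin}
\end{equation}
In particular $\|\zeta p\|_{H^{1/2}}\leq\mathrm{const}\,\|H\|_{H^1}$, and the constant is unchanged when $H$ is translated. The bound extends by density to all $H\in H^1$. Since $G$ decreases rapidly, it shows that $\Psi_H\to0$ in $H^{1/2}$ as $t\to+\infty$. Altogether, in $H^{1/2}$,
\begin{equation}
\Psi=\Psi_{\rm out}+o(1)\quad(t\to+\infty),\qquad \Psi=\Psi_H+\Psi_{\rm in}+o(1)\quad(t\to-\infty).
\label{asym}
\end{equation}
Thus $q(\Psi(t-\tau))$ is the annihilation operator of a normalised outgoing sound packet, delayed by a time $\tau$. It is conserved, so the occupation number of that packet is $W(\Psi(-\tau))$.

\medskip\noindent\emph{The late-time limit.}
Put $\epsilon=e^{-\kappa\tau}$. By the bound just proved, we may replace $G(-s/\kappa)$ by an $H^1$-close function $H(s)$ of compact support, with an error that is small uniformly in $\tau$. For large $\tau$, $\Psi_H(-\tau)$ then becomes $p(x/\epsilon)e$.

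Split $p=p_>+p_<$ into its parts with $k>0$ and $k<0$. By (i), condition (iii) extends to all $p\in H^{1/2}$, since the scaling does not increase this norm for $\epsilon\leq1$. It follows that $q(p_<(x/\epsilon)e)$ and $q(p_>(x/\epsilon)e)^\dagger$ annihilate the state as $\tau\to\infty$.

By (\ref{ccr}), the commutator of the second operator with $q(\Psi_{\rm in})$ is at most a constant times $\|p_>(x/\epsilon)\|_{L^2}\|\partial_x\Psi_{\rm in}\|_{L^2}$. This tends to zero. The Schwarz inequality and (i) then show that the cross terms between $\Psi_H$ and $\Psi_{\rm in}$ vanish in the limit.

The remaining horizon term is (\ref{mellin}) with the upper sign. Let $H(s)\to G(-s/\kappa)$ and put $\alpha=\omega/\kappa$. We obtain
\begin{equation}
\lim_{\tau\to\infty}\big[W(\Psi(-\tau))-W(\Psi_{\rm in}(-\tau))\big]=\int\frac{|\chi|^2\,\T}{e^{2\pi\omega/\kappa}-1}\,d\omega .
\label{hor}
\end{equation}

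Finally, $\Psi_{\rm in}(-\tau)$ recedes upstream, so (i) and (ii) allow us to replace $W$ by $W_\infty$. This packet contains only positive wave numbers, because all its speeds are positive. Only $v_-$ therefore contributes to (\ref{vac}). The spectral theorem and Plancherel's formula give $W_\infty(\Psi_{\rm in})=\int|\chi|^2\Pv_-\,d\omega$.

This proves the main result. \emph{For any stable upstream profile and any initial state satisfying (i)--(iii), the occupation of the outgoing packet tends to $\int|\chi|^2N\,d\omega$. Here $N$ is given by (\ref{main}), with the surface gravity (\ref{kappa}) and the coefficients (\ref{coeff}).}

For non-decreasing $F$ more can be said. Equation (\ref{hor}) did not use (ii), and (\ref{ccr}) gives $W(\varphi)\geq-(\varphi,\varphi)$ in every state. Suppose that only the incoming sound is in its vacuum, and apply this inequality to the $v_-$ part of $\Psi_{\rm in}$. Since $\V_+=0$, the spectrum (\ref{main}) is then a lower bound, whatever the state of the vortical modes. No preparation of the incoming eddies can remove the term $\Pv_-$.

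\section{When do the vortical modes radiate?}
If $F$ is non-increasing and there is no core, then $\V_-=0$ and $\Pv_-\equiv0$. For the converse we examine zero frequency. There $\psi_0=e$, so
\begin{equation}
\T(0)=\frac1{\ip{e_-}{e}^2},\qquad \R(0)=\frac{\ip{e_+}{e}^2}{\ip{e_-}{e}^2}.
\label{zero}
\end{equation}
For non-decreasing $F$ this already gives $\Pv_-(0)=\T(0)+\R(0)-1$ in closed form. It depends only on the upstream and horizon profiles, and not on $\kappa$.

In general, let $u$, $c$, $\lambda$ and $\Delta$ again be the upstream quantities. By Bernoulli's law the horizon velocity is $\sqrt{u^2+2\delta}$, with $\delta$ independent of $B$. Hence $e=\eta(u)$, where $\eta(z)=\eta_0(z^2+2\delta)^{-1/2}$ and $\eta_0$ is a constant. Define
\[
Y(z)=\eta(z)-\lambda\Big\langle1,\frac{\eta(u)-\eta(z)}{u-z}\Big\rangle .
\]
This function is analytic near $[u_1,u_2]$ and real on that segment. Off the segment it satisfies
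\begin{equation}
\lambda\Big\langle1,\frac{\eta(u)}{u-z}\Big\rangle=\eta\Delta-Y .
\label{Y}
\end{equation}

The function $Y$ is not identically zero. If $\delta=0$, then $Y=\eta_0\Delta(0)/z$, and $\Delta(0)<0$. If $\delta\neq0$ and $Y\equiv0$, then (\ref{Y}) would continue $\eta$ meromorphically to the complement of the segment. That is impossible, because the branch points $z^2=-2\delta$ lie in this complement.

Substituting (\ref{Y}) in (\ref{res}) yields
\begin{equation}
\ip{e}{(C-z)^{-1}e}=-\frac{Y^2}{\lambda\Delta}+\frac{\eta^2}{\lambda}+\Big\langle1,\frac{(\eta(u)-\eta(z))^2}{u-z}\Big\rangle .
\label{key}
\end{equation}
The last two terms are analytic across the segment and real on it. Apart from the poles at $\sigma_\pm$, the left side equals $\int d(\mu_+-\mu_-)(s)/(s-z)$. Here $\mu_\pm$ are the spectral measures of $v_\pm(0)$, which are positive and have total mass $\|v_\pm(0)\|^2$.

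Suppose that there is no core and that $F\in C^2[B_1,B_2]$. Inside the segment, Plemelj's formula shows that $\Delta(u+i0)$ is finite, with imaginary part $\pi\lambda\,d\nu/du$. Take the imaginary part of (\ref{key}) at points where $F'\neq0$. There the absolutely continuous part of $\mu_+-\mu_-$ is $-F'Y^2|\Delta(u+i0)|^{-2}dB$. Consequently
\begin{equation}
\Pv_-(0)\geq\T(0)\int_{F'>0}\frac{F'(B)\,Y(u)^2}{|\Delta(u+i0)|^2}\,dB .
\label{bound}
\end{equation}
The zeros of $Y$ are isolated, so the integral is positive as soon as $F'>0$ somewhere. Recalling that $v_-$ is analytic in $\omega$, we reach the following criterion.

\emph{For a stable $C^2$ profile without a core, $\Pv_-$ vanishes identically if and only if $F'\leq0$ everywhere. Otherwise it is positive at $\omega=0$ and at all but isolated frequencies.}

The size of the effect is easily found for weak shear. Let the upstream profile have mean $U$ and central moments $m_n=\overline{(u-U)^n}$, with $u-U=O(\epsilon)$ and $\epsilon\to0$. A core is again allowed. On a small fixed circle around $U$, with $s=z-U$,
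\[
\frac1\Delta=\frac{s^2}{s^2-c^2}+\frac{c^2(3m_2+4m_3/s)}{(s^2-c^2)^2}+O(\epsilon^4).
\]
Integrate (\ref{key}) around this circle. Only the $m_3$ term has a residue, so
\[
\|v_+(0)\|^2-\|v_-(0)\|^2=\frac{4m_3Y(U)^2}{\lambda c^2}+O(\epsilon^4).
\]
Let $c_H$ be the sound speed at the horizon. To leading order, (\ref{avg}) gives $\eta_0^2=c_H^4/(2\rho AU)$ and $Y(U)=\eta(U)-c^2\eta''(U)/2$, while $U^2+2\delta=c_H^2$. Therefore
\begin{equation}
\Pv_-(0)-\Pv_+(0)=-\frac{2m_3c_H^2}{Uc^4}\Big(1+\frac{c^2}{2c_H^2}-\frac{3c^2U^2}{2c_H^4}\Big)^2\,\T(0)+O(\epsilon^4).
\label{skew}
\end{equation}
In the same limit (\ref{zero}) gives $\T(0)\to4Ucc_H^2/(Uc+c_H^2)^2$, the known irrotational value \cite{afb}. For boundary-layer profiles $\Pv_+=0$, so (\ref{skew}) is the vortical emission itself. It is of third order in the shear and proportional to the skewness of the profile.

It remains to check that the negative-energy modes need not destabilise the flow. Our result concerns exact outgoing packets, and any growing mode would be superposed on them. Let $F$ be monotone, so that the norm of section 3 is defined at each $x\leq0$ and depends smoothly on $x$. Put
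\[
I_1=|\ip{e_-(x)}\psi|^2,\qquad I_2=\|\psi\|_x^2-I_1 .
\]
Choose $b(x)$ so that the explicit $x$-derivatives of both quadratic forms are bounded by $b\,(I_1+I_2)$.

Consider a mode with $\mathrm{Im}\,\omega>0$ that is regular at the horizon, decays upstream, and is non-zero in the exterior. Upstream it must be proportional to $e_-$, so $I_2(-L)=0$. For $x<0$, the signs of the speeds give
\[
I_1'\geq-b\,(I_1+I_2),\qquad I_2'\leq b\,(I_1+I_2).
\]
The ratio $j=I_2/I_1$ then obeys $j'\leq b(1+j)^2$. If $\int_{-L}^0b\,dx<1$, it stays bounded, and so $I_1(0)>0$. But $C\psi'=i\omega\psi$ and $C(0)e=0$ force $I_1(0)=0$, a contradiction.

The condition on $b$ holds whenever the total variation of the background between $-L$ and the throat is small enough. Every monotone profile therefore occurs in black holes with no growing exterior mode, including the profiles for which $\Pv_->0$.

\section{Conclusions}
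The density gradient of an irrotational flow belongs to the acoustic metric, so its absence from the temperature in \cite{andrade} does not decide the role of vorticity. With the vortex source retained, vorticity enters in two ways. It changes the temperature $\hbar\kappa/2\pi k_B$ through the moments in (\ref{throat}). When $F$ increases somewhere, it also adds the emission $\Pv_-$, which carries no Planck factor and has no counterpart in irrotational or constant-shear flows. Equation (\ref{main}) contains those two cases and extends them to every stable profile in our class.

The results are exact for the linearised long-wave equations of a homentropic flow without stagnation points. As in the original hydrodynamic derivation \cite{unruh}, dispersion is neglected, which here requires wavelengths long compared with the width of the duct. We have not treated Euler's equations beyond that limit, and we have excluded growing modes only for the family described in section 5. A natural next step is to include the dispersion due to finite width.

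\end{document}
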